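\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Localization and Limits of Perturbed Dirac Operators}
\author{Claude}
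\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a graded Dirac operator on a closed manifold of dimension $n\geq 3$. We study the operators that arise as limits of $D+Z_j$, where the $Z_j$ are bundle maps. Every such limit has the K-homology class of $D$ and propagation speed at most $1$. We prove the converse up to a constant: every operator with compact resolvent in this class whose speed is at most $v_n>0$ is a limit. The metric and the Clifford module are kept fixed. It follows that $D$ can be localized on a closed set if and only if its class is supported there, and that a Vafa--Witten bound holds for all perturbations of $D$ if and only if its class is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

In his proof of the Morse inequalities \cite{Wit}, E. Witten added a large bundle map to the de Rham operator. The bounded part of the spectrum is then governed by a much simpler operator, which lives on the critical set. I. Prokhorenkov and K. Richardson \cite{PR} looked for the general conditions under which a Dirac operator can be localized in this way. We settle this question for arbitrary sequences of bundle maps. We also determine, up to a constant factor, all the operators that can appear in the limit.

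\subsection{Example: a Dirac operator on the six-sphere}\label{sphere}

Let $W^+$ be the complex bundle of rank two over $S^6$ given by the nonzero element of $\pi_5(U(2))=\mathbb{Z}_2$, and let $W^-$ be the trivial bundle of rank two. Let $D$ be the spin Dirac operator twisted by the graded bundle $W^+\oplus W^-$.

By \cite[Section 2]{PR}, a perturbation $Z$ that anticommutes with Clifford multiplication comes from a bundle map $W^+\to W^-$, so it is singular somewhere. Nondegenerate zeros require the rank of the Clifford module to be divisible by $64$, and here the rank is $32$. Thus $D$ has no proper perturbation in the sense of \cite{PR}.

However, $W^+$ is stably trivial, so the K-homology class of $D$ is zero. Our results show that this is all that matters. There are bundle maps $Z_j$ for which the whole spectrum of $D+Z_j$ goes to infinity. There are others for which the bounded spectrum concentrates at prescribed points, with any prescribed local indices whose sum is zero.

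\subsection{The content of the paper}

Let $D$ be the Dirac operator of a graded Clifford module $E$ over a closed manifold $M$ of dimension $n\geq3$. A \emph{cycle} over $M$ is an odd self-adjoint operator $T$ with compact resolvent, on a graded Hilbert space with an action of $C(M)$, such that the waves $e^{itT}$ travel with finite speed. An example is a Dirac operator on a closed manifold of any dimension with a Lipschitz map to $M$. Another is a family of matrices placed at finitely many points. A cycle has a class $[T]\in K_0(M)$.

We call $T$ a \emph{Witten limit} of $D$ if $D+Z_j\to T$ for some odd self-adjoint bundle maps $Z_j$. The convergence is norm resolvent convergence, compatible with the action of $C(M)$. It implies that the eigenvalues converge with their multiplicities, and that the distributions of the eigensections over $M$ converge as well.

The main result is Theorem \ref{main}. It states that there is a constant $v_n>0$, depending only on $n$, for which the following hold.
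\begin{enumerate}
\item \emph{Every Witten limit of $D$ is a cycle with class $[D]$ and speed at most $1$.}
\item \emph{Every cycle with class $[D]$ and speed at most $v_n$ is a Witten limit of $D$.}
\end{enumerate}
Hence a cycle $T$ has a positive multiple that is a Witten limit of $D$ if and only if $[T]=[D]$. The relations defining K-homology allow one to enlarge the bundle and to change the manifold. The theorem says that zeroth order terms on one fixed bundle achieve all of this.

Statement (1) is the easy half, and it is proved in Section \ref{limits}. The proof of (2) has three stages. In Section \ref{short} we use the equality of the classes to approximate $T$ by $\tau D+K$, where $\tau$ is small and $K$ is an integral operator of short range. In Section \ref{cables} we replace $K$ by auxiliary fields that travel along short loops and interact with $E$ only pointwise. In Sections \ref{model} and \ref{local} we produce these fields inside $E$, as waves guided by a bundle map supported in many thin tubes.

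Section \ref{applications} contains the applications. Corollary \ref{localization} gives the necessary and sufficient condition for localization on a closed set. Corollary \ref{indices} shows that the local indices are constrained only by their sum. Corollary \ref{VW} is a converse to the Vafa--Witten inequality.

The perturbations $Z_j$ form a sequence and not a ray $sZ$, and they need not anticommute with Clifford multiplication. We do not treat surfaces or ungraded operators. We do not compute the best value of $v_n$, but we show in the appendix that it is less than $1$.

\subsection{Review of literature}

Localization on submanifolds was developed by J.-M. Bismut and G. Lebeau \cite{BL}. The algebraic conditions of \cite{PR} were taken further by M. Maridakis \cite{Ma} and G. Parker \cite{Pa}. Other localization principles are given in \cite{Br} and \cite{FFY}, and \cite{vdD} treats Dirac operators with potentials by K-theoretic methods. In these works a perturbation of a special form is given and its effect is computed. Our problem is the inverse one. We note that the localization criterion is elementary on an even-dimensional spin$^c$ manifold if one may add summands to $E$ (see Example \ref{spinc}). That argument neither keeps $E$ fixed nor prescribes the limit.

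Upper bounds for Dirac eigenvalues that are independent of the lower order terms were found by C. Vafa and E. Witten \cite{VW}. Their relation to K-theory is explained in \cite{At}, \cite{Mo}, and \cite{PW}. We know of no earlier converse for a fixed Clifford module.

We use Kasparov's K-homology \cite{Ka}, \cite{Bl}, \cite{HR} and its geometric description \cite{BD}, \cite{BHS}. Representing K-homology by operators of small propagation is the idea behind G. Yu's localization algebra \cite{Yu}. Kasparov modules over a convergent sequence appear in \cite{Da}.

In homogenization theory, thin fibers are known to produce nonlocal limits. M. Camar-Eddine and P. Seppecher \cite{CS} used them to find all limits of diffusion energies in dimension three, and their program is the model for Sections \ref{cables} and \ref{local}. Their variational methods do not apply to Dirac operators, which are not semibounded. Our guided waves are built from zero modes similar to those of M. Loss and H.-T. Yau \cite{LY}.

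\section{Limits of perturbed Dirac operators}\label{limits}

\subsection{Preliminaries and notation}

Throughout, $M$ is a closed, connected Riemannian manifold of dimension $n\geq 3$, and $d=n-1$. We fix a nonzero graded, self-adjoint Clifford module $E=E^+\oplus E^-$ with Dirac operator $D$. A \emph{potential} is a smooth, odd, self-adjoint endomorphism of $E$.

Hilbert spaces are separable, and inner products are linear in the first variable. The restrictions of an odd operator $T$ to even and odd vectors are $T^\pm$. We write $\beta\otimes\alpha^*$ for the map $u\mapsto\langle u,\alpha\rangle\beta$. Constants $C_n$ depend only on $n$. Let $\cL\subset C(M)$ be the compact set of $1$-Lipschitz functions with $|f|\leq1$.

\begin{definition}
A \emph{system} is an odd self-adjoint operator $T$ on a graded Hilbert space $H$, possibly zero, with an even, unital $*$-representation of $C(M)$. A bounded operator $F$ on $H$ has \emph{propagation} at most $\delta$ if $fFg=0$ whenever $\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}g)>\delta$. A system has \emph{speed} at most $v$ if $e^{itT}$ has propagation at most $v|t|$ for all $t$. A \emph{cycle} is a system with finite speed and compact resolvent.
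\end{definition}

Each $D+Z$ is a cycle of speed at most $1$. If $T$ has speed at most $v$, and $\varphi$ is a bounded function with Fourier transform supported in $[-a,a]$, then $\varphi(T)$ has propagation at most $av$ \cite[Section 10.3]{HR}. If $F$ has propagation at most $\delta$, then
\begin{equation}\label{comm}
\|[F,f]\|\leq C\delta\|F\|\qquad(f\in\cL).
\end{equation}
Indeed, a real $f$ may be replaced by a step function with steps of height $2\delta$, and $F$ is tridiagonal with respect to the level sets of that function.

Let
\[
\sigma(x)=\int_0^x\Bigl(\frac{\sin(\pi s/2)}{\pi s/2}\Bigr)^2ds .
\]
This function is odd and increasing, $\sigma(\pm\infty)=\pm1$, $\sigma'(0)=1$, and $|\sigma(x)|\leq|x|$. Its Fourier transform is supported in $[-\pi,\pi]$. For a cycle of speed at most $v$, $\delta>0$, and $f\in\cL$, we have
\begin{equation}\label{split}
\sigma(T)=\sigma(\delta T)+\varphi_\delta(T),\qquad \varphi_\delta\in C_0(\R),\qquad \|[\sigma(\delta T),f]\|\leq Cv\delta .
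\end{equation}
Hence $[\sigma(T),f]$ is compact, and $\sigma(T)$ defines a class $[T]\in K_0(M)$. We have $[D+Z]=[D]$ for every potential $Z$.

Fix a graded Hilbert space $\cH$ whose two parts are infinite-dimensional. An \emph{embedding} of a system is an even isometry $H\to\cH$ whose range has infinite codimension in both parts. Bounded operators on $H$ are extended to $\cH$ by zero. For $\varphi\in C_0(\R)$, put
\[
\dd_\varphi(T,T')=\inf\ \sup_{f\in\cL}\|f\varphi(T)-f\varphi(T')\|,
\]
where the infimum is over all embeddings of the two systems. Two embeddings of one system differ by an even unitary, so $\dd_\varphi$ is a pseudometric.

We write $\dd=\dd_R$, where $R(x)=(x-i)^{-1}$. For $\Lambda>0$, let $R_\Lambda$ be $R$ multiplied by a cutoff function that equals $1$ on $[-\Lambda/2,\Lambda/2]$ and has compact support in $(-\Lambda,\Lambda)$. We write $\dd_\Lambda$ for $\dd_{R_\Lambda}$. Then
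\begin{equation}\label{window}
|\dd-\dd_\Lambda|\leq 4/\Lambda .
\end{equation}

\begin{definition}
A system $T$ is a \emph{Witten limit} of $D$ if $\dd(D+Z_j,T)\to0$ for some potentials $Z_j$. We say that $D$ \emph{localizes} on a closed set $Y\subset M$ if there are potentials $Z_j$ such that $\|fR(D+Z_j)\|\to0$ for every $f\in C(M)$ vanishing on $Y$.
\end{definition}

Localization implies that the normalized eigensections with bounded eigenvalues concentrate on $Y$. If $\dd(T_j,T)\to0$, then there are embeddings for which
\begin{equation}\label{allphi}
\|f\varphi(T_j)-f\varphi(T)\|\to0\qquad(f\in C(M),\ \varphi\in C_0(\R)),
\end{equation}
because $R$ generates $C_0(\R)$. In particular, $\dd(aT_j,aT)\to0$ for every $a>0$.

\subsection{The obstruction}

By a subcomplex of $M$ we mean a subcomplex of a smooth triangulation.

\begin{proposition}\label{necessary}
Every Witten limit of $D$ is a cycle with speed at most $1$ and class $[D]$. If $D$ localizes on a subcomplex $Y$, then $[D]$ lies in the image of $K_0(Y)$.
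\end{proposition}

\begin{proof}
Let $\mathcal B=C(\mathbb N\cup\{\infty\})$. The functor $KK(C_0(M\setminus Y),\cdot)$ commutes with inductive limits, by the continuity of K-theory and induction over the open simplices. The algebra $\mathcal B$ is the inductive limit of the algebras of sequences that are constant from the $k$-th term on. Therefore each class in $KK(C_0(M\setminus Y),\mathcal B)$ has the same value at $j$ and at $\infty$ when $j$ is large. This includes the case $Y=\emptyset$.

Let $T_j=D+Z_j$ converge to $T_\infty$ as in (\ref{allphi}). Then $R(T_\infty)$ is compact, and $fe^{itT_j}\varphi(T_j)g$ converges to $fe^{itT_\infty}\varphi(T_\infty)g$. Letting $\varphi$ tend to $1$ with shrinking Fourier support, we see that $T_\infty$ has speed at most $1$.

The sequences $\xi_j\in H_j$ that converge in $\cH$ to a vector of $H_\infty$ form a Hilbert $\mathcal B$-module. By (\ref{allphi}), $C(M)$ acts on this module, and the families $(\varphi(T_j))$, $\varphi\in C_0(\R)$, are compact operators whose ranges span a dense submodule. By (\ref{split}), the family $(\sigma(T_j))$ is a Kasparov module. Thus $[T_\infty]=[T_j]=[D]$.

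If $D$ localizes on $Y$, use instead the module of sequences that tend to zero. Again by (\ref{split}), $(\sigma(T_j))$ is a Kasparov module for $C_0(M\setminus Y)$, now with fiber zero at $\infty$. Hence $[D]$ restricts to zero on $M\setminus Y$, and the exact sequence of the pair finishes the proof.
\end{proof}

\subsection{Convergence criteria}

The lemmas below are variants of standard facts about operators on varying spaces; compare \cite{KS}. Let $T_k$ and $T$ be systems on $H_k$ and $H$. We call a sequence of even operators $J_k:H\to H_k$ a \emph{$\delta$-identification} if $J_k^*J_k\to1$ weakly and
\[
\limsup_k\ \sup_{f\in\cL}\|(fJ_k-J_kf)u\|\leq\delta\|u\|\qquad(u\in H).
\]
Such operators are uniformly bounded. We write $u_k\wto u$ if the $u_k\in H_k$ are bounded and $J_k^*u_k\to u$ weakly.

\begin{lemma}\label{criterion}
Let $J_k$ be a $\delta$-identification, let $\varphi$ be $R$ or $R_\Lambda$, and suppose that $\varphi(T)$ is compact. If $\limsup\|\varphi(T_k)-J_k\varphi(T)J_k^*\|\leq\delta$, then $\limsup\dd_\varphi(T_k,T)\leq2\delta$.
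\end{lemma}

\begin{proof}
Given $\eps>0$, there is an even projection $\Pi$ of finite rank with $\|f\varphi(T)-\Pi f\varphi(T)\Pi\|<\eps$ for all $f\in\cL$. The map $J_k\Pi$ is within $o(1)$ of an even isometry on $\Pi H$, and
\[
\sup_{f\in\cL}\|f\varphi(T_k)-J_k\Pi f\varphi(T)\Pi J_k^*\|\leq2\delta+C\eps+o(1).
\]
Choose embeddings in which that isometry is the identity.
\end{proof}

\begin{lemma}\label{weak}
Let $J_k$ be a $0$-identification, and let $R_\Lambda(T)$ be compact. Suppose that the following hold along every subsequence.
\begin{enumerate}
\item[(a)] If $u_k\wto u$ and $T_ku_k\wto g$, then $u\in\operatorname{dom}T$ and $Tu=g$.
\item[(b)] If $u_k\wto0$ and $T_ku_k$ is bounded, then $\Lambda\|u_k\|\leq\|T_ku_k\|+o(1)$.
\end{enumerate}
Then $\dd_\Lambda(T_k,T)\to0$.
\end{lemma}

\begin{proof}
Let $g_k\wto g$. By (a), $(T_k\pm i)^{-1}g_k\wto(T\pm i)^{-1}g$. Hence $\varphi(T_k)g_k\wto\varphi(T)g$ for all $\varphi\in C_0(\R)$. Applying this to $J_kg$, for both $\varphi$ and $|\varphi|^2$, gives $\|\varphi(T_k)J_kg-J_k\varphi(T)g\|\to0$.

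Now let $\varphi=R_\Lambda$. The vectors $u_k=\varphi(T_k)(g_k-J_kg)$ satisfy $u_k\wto0$ and $\|T_ku_k\|\leq\Lambda'\|u_k\|$ with $\Lambda'<\Lambda$. By (b) they tend to zero. Since $\varphi(T)$ is compact, we obtain $(\varphi(T_k)-J_k\varphi(T)J_k^*)g_k\to0$. Every bounded sequence $g_k$ has a subsequence to which this applies. Thus the operators converge in norm, and Lemma \ref{criterion} applies.
\end{proof}

\begin{lemma}\label{schur}
Let $T$ be a system on $H$ with compact resolvent. Let $Q_k$ be systems on $\cF_k$ with $\|Q_k^{-1}\|\leq\delta$, and let $B_k:H\to\cF_k$ be bounded and odd. Put
\[
\T_k=\begin{pmatrix}T&B_k^*\\B_k&Q_k\end{pmatrix},\qquad K_k=-B_k^*Q_k^{-1}B_k,\qquad J_ku=(u,-Q_k^{-1}B_ku).
\]
If $K_k\to K$ weakly and $\kappa^{-1/2}J_k$ is a $\delta$-identification for a constant $\kappa\geq1$, then
\[
\limsup\dd\bigl(\T_k,\kappa^{-1}(T+K)\bigr)\leq2\delta .
\]
\end{lemma}

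\begin{proof}
Let $G_k=(T+K_k-iJ_k^*J_k)^{-1}$. If $T+K_k$ is invertible, then
\[
\T_k^{-1}=J_k(T+K_k)^{-1}J_k^*+(0\oplus Q_k^{-1}).
\]
The map $X\mapsto X(1-iX)^{-1}$ is $1$-Lipschitz on self-adjoint operators. Applying it to $\T_k^{-1}$ and to the first summand gives
\[
\|R(\T_k)-J_kG_kJ_k^*\|\leq\delta .
\]
In general this inequality follows by replacing $T$ with $T+\eps$ and letting $\eps\to0$.

Let $G=(T+K-i\kappa)^{-1}$. Since $J_k^*J_k\geq1$, we have $\|G_k\|\leq1$, and $G_k=X_kR(T)$ with $X_k$ uniformly bounded. The resolvent identity gives $G_k-G=X_kR(T)Y_kG$, where $Y_k\to0$ weakly. As $R(T)$ and $G$ are compact, $G_k\to G$ in norm. Since $\kappa G=R(\kappa^{-1}(T+K))$, Lemma \ref{criterion} applies.
\end{proof}

\section{Perturbations of short range}\label{short}

For small $h>0$, choose a maximal $h/2$-separated set $\{x_p\}\subset M$. Partition $M$ into Borel \emph{cells} $M_p$ according to the nearest $x_p$, and let $1_p$ be the characteristic function of $M_p$. The cells have diameter at most $h$. Two cells, possibly equal, are \emph{neighbors} if their distance is at most $4h$. When $h$ is small, each cell has at most $\nu=\nu(n)$ neighbors.

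A \emph{balanced module} is a finite-dimensional graded space $\cA$ with an orthonormal basis of pairs $e_i^\pm\in\cA^\pm$, such that $fe_i^\pm=f(y_i)e_i^\pm$ for certain points $y_i\in M$, called the \emph{sites}.

\subsection{The use of K-homology}

\begin{proposition}\label{step1}
Let $T$ be a cycle with $[T]=[D]$ and speed at most $v$, where $v>0$. For each small $h$ there are a number $\tau\in(0,v]$, a balanced module $\cA$ with sites among the $x_p$, and a compact, odd, self-adjoint operator $K$ on $L^2(E)\oplus\cA$, such that
\begin{enumerate}
\item $\|K\|\leq4v/h$, and $1_pK1_q=0$ unless $M_p$ and $M_q$ are neighbors;
\item the systems $T_h=(\tau D\oplus0)+K$ satisfy $\dd(T_h,T)\to0$ as $h\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fredholm modules with the same class become operator homotopic, up to unitary equivalence, after degenerate modules are added \cite[Theorem 18.5.3]{Bl}, \cite[Section 8.2]{HR}. Compressing by the unit of $C(M)$ makes all representations unital. Thus there are odd self-adjoint unitaries $G$ and $G'$, commuting with $C(M)$, and an identification of graded representations
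\[
H\oplus H_{G'}=L^2(E)\oplus H_G,
\]
under which $\sigma(T)\oplus G'$ and $\sigma(D)\oplus G$ are joined by a norm continuous path of self-adjoint Fredholm modules.

Let $\Lambda=v/h$ and $F_0=\sigma(T/\Lambda)\oplus G'$. Then $F_0$ has propagation at most $\pi h$. Moreover $\dd(\Lambda F_0,T)\to0$ as $h\to0$, because $R(\Lambda\sigma(x/\Lambda))\to R(x)$ uniformly. We now fix $h$.

Subdividing the path gives odd self-adjoint operators $\Delta_1,\dots,\Delta_m$ of norm at most $1/4$. Modulo compact operators, they commute with $C(M)$, each sum $F_0+\Delta_1+\dots+\Delta_k$ has square $1$, and the last sum equals $\sigma(D)\oplus G$. Replace $\Delta_k$ by $\sum_i\chi_i\Delta_k\chi_i$, where $\sum\chi_i^2=1$ and the $\chi_i$ have supports of diameter at most $h$. This is a compact change, it preserves the norm bound, and now $\Delta_k$ has propagation at most $h$.

Let $\Pi_j$ be even projections of finite rank that commute with the $1_p$ and increase to the identity. Given $F_{k-1}$, we will take $F_k$ to be
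\[
F^{(j)}=F_{k-1}+(1-\Pi_j)\Delta_k(1-\Pi_j)
\]
for a large $j$. These operators converge strongly to $F_{k-1}$. If $u_j\to0$ weakly, then
\[
\tfrac34\|u_j\|-o(1)\leq\|F^{(j)}u_j\|\leq\tfrac54\|u_j\|+o(1),
\]
since $F_{k-1}^2-1$ is compact. By the left inequality and Lemma \ref{weak} with $J=1$, we have $\dd_{\Lambda/2}(\Lambda F^{(j)},\Lambda F_{k-1})\to0$. Splitting a weakly convergent sequence into its limit and a weakly null part, we see from the right inequality that $\limsup\|F^{(j)}\|\leq\max(\|F_{k-1}\|,5/4)$.

We can therefore arrange that $F=F_m$ satisfies $\|F\|<2$ and $\dd_{\Lambda/2}(\Lambda F,\Lambda F_0)<h$. It has propagation at most $4h$ and is a compact perturbation of $\sigma(D)\oplus G$.

For $0<\tau\leq v$, put
\[
K_\tau=\Lambda\bigl(F-(\sigma(\tau D/\Lambda)\oplus G)\bigr),\qquad S_\tau=(\tau D\oplus\Lambda G)+K_\tau .
\]
The operator $K_\tau$ is compact, with norm at most $3\Lambda$ and propagation at most $4h$. As $\tau\to0$, we have $S_\tau u\to\Lambda Fu$ for $u\in\operatorname{dom}D\oplus H_G$. Also, $S_\tau$ differs by a fixed compact operator from $y_\tau(D)\oplus\Lambda G$, where
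\[
y_\tau(x)=\Lambda\sigma(x)+\tau x-\Lambda\sigma(\tau x/\Lambda),\qquad |y_\tau(x)|\geq\Lambda|\sigma(x)| .
\]
These two facts give (a) and (b) of Lemma \ref{weak}. Fix $\tau$ with $\dd_\Lambda(S_\tau,\Lambda F)<h$.

Finally, choose an even projection $\Pi$ of finite rank on $H_G$ that commutes with $G$ and the $1_p$, so that compression by $1\oplus\Pi$ changes $K_\tau$ by less than $h$. Make this change. Discard the invariant summand $(1-\Pi)H_G$, on which the operator is $\Lambda G$. On $\cA=\Pi H_G$, let $f$ act by $\sum f(x_p)1_p$. This module is balanced, because $G$ exchanges the two parts of each $1_p\cA$. Let $K$ be the compression of $K_\tau+(0\oplus\Lambda G)$. Then (1) holds, and $\dd(T_h,\Lambda F_0)\leq C(h+1/\Lambda)$ by (\ref{window}).
\end{proof}

\subsection{Networks}

We need to turn the bound on $\|K\|$ into a pointwise bound.

\begin{definition}
A \emph{link} is an operator $t\,\beta\otimes\alpha^*$, where $t>0$ and $\alpha\in L^2(E^+)$, $\beta\in L^2(E^-)$ are bounded sections of norm one. Its \emph{length} $\lambda$ is the diameter of $\operatorname{supp}\alpha\cup\operatorname{supp}\beta$. A \emph{network} is an odd self-adjoint operator $K$, together with a decomposition of $K^+$ into finitely many links. Its \emph{load} is
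\[
\operatorname*{ess\,sup}_{x\in M}\Bigl\|\sum_{\text{links}}t\lambda\bigl(P_\alpha(x)+P_\beta(x)\bigr)\Bigr\|,
\]
where $P_\alpha(x)$ is the orthogonal projection of $E_x$ onto $\C\alpha(x)$.
\end{definition}

\begin{proposition}\label{step2}
Let $T_h$ and $\tau$ be as in Proposition \ref{step1}, with $v\leq1$. There is a network $K'$, with links of length at most $7h$ and load at most $C_nv$, such that
\[
\dd\bigl(\tau D+K',(1+\nu)^{-1}T_h\bigr)\leq C_nh/v .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: routing through the sites.} Let $H=L^2(E)\oplus\cA$ and $\Lambda_1=4v/h$. Divide each cell into finitely many pieces. Multiply the normalized characteristic functions of the pieces by the vectors of measurable orthonormal frames of $E^\pm$. The resulting sections are orthonormal, and they are orthogonal at each point. Together with the basis of $\cA$ they define isometries $I_p^\pm:\C^{k_p}\to1_pH^\pm$. Let $\Pi$ be the projection onto the sum of their ranges. As the pieces are refined, $\Pi\to1$ strongly.

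List the ordered pairs $e=(p,q)$ of neighbors, with the contractions
\[
X_e=\Lambda_1^{-1}(I_p^-)^*K^+I_q^+ .
\]
Add copies of the pairs $(p,p)$, with $X_e=0$, until each index occurs exactly $\nu$ times in each position. Let $\cF_e^\pm=\C^{k_q}\oplus\C^{k_p}$, with all sites at $x_p$. Using the unitary dilation
\[
U_e=\begin{pmatrix}(1-X_e^*X_e)^{1/2}&-X_e^*\\X_e&(1-X_eX_e^*)^{1/2}\end{pmatrix},
\]
define
\[
Q_e^+=-\Lambda_1U_e^*,\qquad B_e^+u=\Lambda_1\bigl((I_q^+)^*u,0\bigr),\qquad B_e^-u=\Lambda_1\bigl(0,(I_p^-)^*u\bigr).
\]
Let $\cF$, $Q$ and $B$ be the direct sums over $e$. In the notation of Lemma \ref{schur},
\[
-B^*Q^{-1}B=\Pi K\Pi,\qquad J^*J=1+\nu\Pi,\qquad\|Q^{-1}\|=\Lambda_1^{-1},
\]
and $\|fJ-Jf\|\leq6h\sqrt\nu$ for $f\in\cL$. Hence, for a fine subdivision, the system
\[
\T=\begin{pmatrix}\tau D\oplus0&B^*\\B&Q\end{pmatrix}=(\tau D\oplus0)+K_1\quad\text{on }L^2(E)\oplus\cA',\qquad\cA'=\cA\oplus\cF,
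\]
is within $C_nh/v$ of $(1+\nu)^{-1}T_h$.

The operator $K_1^+$ is a sum of rank one operators between the chosen orthonormal vectors. Those coming from $B$ and $B^*$ have coefficient $\Lambda_1$ and extend over a distance at most $6h$, and each vector occurs in at most $\nu$ of them. Those coming from $Q$ join vectors with the same site.

\emph{Step 2: moving the sites into $L^2(E)$.} Move the sites of the pairs $e_i^\pm$ of $\cA'$ by at most $\delta$, to distinct points $y_i$. This changes $\dd$ by at most $\delta$. Let $\phi_i^+$ be a fixed radial bump function, scaled to the ball of radius $\varrho$ about $y_i$, multiplied by a smooth unit section of $E^+$, and normalized in $L^2$. Write $D\phi_i^+=\mu_i\phi_i^-$, with $\mu_i>0$ and $\|\phi_i^-\|=1$. For small $\varrho$ the balls are disjoint, and
\[
\mu_i\geq(C_n\varrho)^{-1},\qquad\|D\phi_i^-\|\leq C_n/\varrho .
\]
Let $P$ be the projection onto the orthogonal complement of all the $\phi_i^\pm$. Let $J_\varrho:L^2(E)\oplus\cA'\to L^2(E)$ be the identity on $L^2(E)$ and send $e_i^\pm$ to $\phi_i^\pm$. This is a $0$-identification as $\varrho\to0$. We claim that
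\[
\T_\varrho=\tau PDP+J_\varrho K_1J_\varrho^*
\]
converges to $\T$.

Suppose that $u_\varrho\wto(u,a)$ and that $\T_\varrho u_\varrho$ is bounded. Then $g_\varrho=PDPu_\varrho$ is bounded. Since $DPu_\varrho$ is orthogonal to the $\phi_i^+$, the section
\[
w_\varrho=Pu_\varrho-\sum_ik_i\phi_i^+,\qquad k_i=\mu_i^{-1}\langle Pu_\varrho,D\phi_i^-\rangle=O(1),
\]
satisfies $Dw_\varrho=g_\varrho$. So the $w_\varrho$ are precompact in $L^2$, and $k_i=-\langle w_\varrho,\phi_i^+\rangle\to0$. It follows that $\|u_\varrho-J_\varrho(u,a)\|\to0$ and that $g_\varrho\to Du$ weakly. This gives (a) and (b) of Lemma \ref{weak} for every $\Lambda$, and the claim follows from (\ref{window}).

We have $\T_\varrho=\tau D+K'$, where
\[
K'^+=J_\varrho K_1^+J_\varrho^*-\tau\sum_i\phi_i^-\otimes(D\phi_i^-)^* .
\]
Take $\delta$ and then $\varrho$ small. The links from $B$ and $B^*$ contribute at most $2\nu\Lambda_1\cdot7h=56\nu v$ to the load, because the sections of Step 1 are pointwise orthogonal, and so are the $\phi_i^\pm$. The links from $Q$ have fixed coefficients and arbitrarily small lengths, so their contribution can be made less than $v$. The last sum contributes at most $C_n\tau\leq C_nv$.
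\end{proof}

\section{Cables}\label{cables}

\begin{definition}
A \emph{cable} consists of an embedded solid torus $N=S^1\times\mathbb D\subset M$, where $\mathbb D\subset\R^d$ is a closed ball, a constant $\mu>0$, called the \emph{mass}, and smooth sections $b^\pm$ of $E^\pm$ supported in the interior of $N$. Let $t$ denote arclength on the circles $S^1\times\{z\}$. We put
\[
\cF^\pm=L^2(N,dt\,dz),\qquad Q^\pm=\pm\partial_t+\mu,\qquad Bu=\langle u,b^\pm\rangle\in\cF^\mp
\]
for $u\in L^2(E^\pm)$, where the inner product is pointwise. A \emph{cabled operator} is a system
\[
\begin{pmatrix}D+Z&B^*\\B&Q\end{pmatrix}\quad\text{on }L^2(E)\oplus\cF,
\]
where $Z$ is a potential and $(\cF,Q,B)$ is the direct sum of the data of finitely many cables. The solid tori may overlap.
\end{definition}

The resolvent of a cabled operator differs from that of $D\oplus Q$ by a compact operator, and $Q^2=-\partial_t^2+\mu^2$. Thus there is no essential spectrum in $(-\Lambda,\Lambda)$ if all masses are at least $\Lambda$.

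\begin{proposition}\label{step3}
There is $\eps_n>0$ such that the following holds for all small $\lambda_0$. Let $0<\tau\leq1/2$, and let $K$ be a network with links of length at most $\lambda_0$ and load at most $\eps_n$. Then there is a cabled operator $\T$, with masses at least $1/(3\lambda_0)$, such that $\dd(\T,\tau D+K)\leq C_n\lambda_0$.
\end{proposition}

\begin{proof}
We will apply Lemma \ref{schur} with $T=D$, $\kappa=1/\tau$, and $K/\tau$ in place of $K$. Near each link we use normal coordinates and a unitary trivialization of $E^\pm$. Write $U=Q^{-1}B$, and let $s\to0$.

\emph{Step 1: one cable.} Take points $x,y$ with $\sqrt s\leq|x-y|\leq3\lambda_0$, and constant vectors $a^\pm\in E^\pm$. Let $N$ be the Euclidean $s$-neighborhood of a circle with diameter $[x,y]$, foliated by parallel circles, and let $\mu=1/|x-y|$. On a circle of length $l$, the kernel of $(\partial_t+\mu)^{-1}$ is
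\[
\frac{e^{-\mu(t'-t)}}{1-e^{-\mu l}},\qquad0<t'-t<l .
\]
It lies between two positive absolute constants, because $\mu l$ does. Let $g$ be its value from $x$ to $y$ on the central circle.

Choose a bump function $w(z)$ with $\int w^2dz=1$ and $0\leq w\leq C_ns^{-d/2}$. Choose a smooth function $\theta_x$ on $N$, supported within $3s$ of $x$, with $0\leq\theta_x\leq C_n/s$ and with integral $1$ on each circle. Choose $\theta_y$ similarly, and put
\[
b^+=w\theta_xa^+,\qquad b^-=-g^{-1}w\theta_ya^- .
\]
For continuous sections $u$ of $E^+$ and $u'$ of $E^-$ we have, uniformly in $x$ and $y$,
\begin{align}
-\langle Q^{-1}Bu,Bu'\rangle&=\langle u(x),a^+\rangle\langle a^-,u'(y)\rangle+o(|a^+||a^-|),\label{transfer}\\
\|Uu\|^2&=\gamma|\langle u(x),a^+\rangle|^2+o(|a^+|^2),\label{traffic}
\end{align}
where $\gamma=\|Q^{-1}(w\theta_x)\|^2\leq C_n|x-y|$. For all $u\in L^2(E^+)$, the Cauchy--Schwarz inequality gives
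\begin{equation}\label{uniform}
\|Uu\|^2\leq C_n|a^+|^2s^{-n}\int_{|x'-x|<3s}|u(x')|^2 .
\end{equation}
The last two formulas hold for $u'$ as well, with $y$ and $a^-$. The left side of (\ref{transfer}) is bounded by the geometric mean of the two bounds (\ref{uniform}).

\emph{Step 2: the links.} For a link $t\,\beta\otimes\alpha^*$ of length $\lambda$, put
\[
a^+(x,y)=\sqrt{t/\tau}\,|\beta(y)|\frac{\alpha(x)}{|\alpha(x)|},\qquad a^-(x,y)=\sqrt{t/\tau}\,|\alpha(x)|\frac{\beta(y)}{|\beta(y)|},
\]
with $0/0=0$. Then $a^-\otimes(a^+)^*$ is the kernel of the link divided by $\tau$, and
\[
\int a^+\otimes(a^+)^*dy=\frac t\tau P_\alpha(x),\qquad\int a^-\otimes(a^-)^*dx=\frac t\tau P_\beta(y).
\]
Divide the chart into cubes $\square_i$ of side $s$. For each pair of cubes whose centers are at least $\sqrt s$ apart, insert the cable of Step 1 between the centers. Take its vectors to be the averages of $a^\pm$ over $\square_i\times\square_j$, multiplied by $(\operatorname{vol}\square_i\operatorname{vol}\square_j)^{1/2}$. Omit the cables whose vectors vanish.

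Do this for all links, and let $K_s$ and $U_s$ be the resulting operators $-B^*Q^{-1}B$ and $Q^{-1}B$. Summing (\ref{uniform}) shows that they are bounded uniformly in $s$. Summing (\ref{transfer}) shows that $K_s\to K/\tau$ weakly. By (\ref{traffic}) and weak-$*$ compactness in $L^\infty$, along a subsequence $U_s^*U_s$ converges weakly to an even measurable endomorphism $N_1$ of $E$ with
\[
0\leq N_1\leq\frac{C_n}\tau\sum_{\text{links}}t\lambda(P_\alpha+P_\beta)\leq\frac{C_n\eps_n}\tau .
\]
Choose $\eps_n$ so that $C_n\eps_n\leq1/2$. Then $N_2=\tau^{-1}-1-N_1$ is nonnegative.

On each cable, and for even $u$, we have
\[
(fU-Uf)u=(f-f(x))Uu-U(f-f(x))u .
\]
For odd $u$ we use $y$ in place of $x$. By (\ref{uniform}), it follows that
\[
\limsup_s\ \sup_{f\in\cL}\|(fU_s-U_sf)u\|\leq C_n\lambda_0\limsup_s\|U_su\|\leq C_n\lambda_0\tau^{-1/2}\|u\| .
\]

\emph{Step 3: the remaining weight.} By a partition of unity, the quadratic form of $N_2$ is a finite sum of terms $\int_N|\langle u,\xi\rangle|^2dt\,dz$. Here $\xi$ is a bounded measurable section of $E^+$ or of $E^-$, compactly supported inside a solid torus $N$. Approximate $\xi$ boundedly and almost everywhere by smooth sections $\xi_s$. Add a cable on $N$ with mass $1/s$, one of whose sections $b^\pm$ is $\xi_s/s$ while the other is zero.

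This cable contributes nothing to $K_s$. Its operator $U$ converges strongly to $u\mapsto\langle u,\xi\rangle$, which commutes with $C(M)$. With these cables included, $J_s^*J_s\to1+N_1+N_2=\tau^{-1}$ weakly. Lemma \ref{schur} now applies with $\delta=C_n\lambda_0$.
\end{proof}

\section{Zero modes on $\R^{n-1}$}\label{model}

We now construct the cross-section of a waveguide. It has a single zero mode, whose behavior at infinity can be prescribed. This is where we need $d\geq2$.

Let $S\neq0$ be a Hermitian vector space with skew-adjoint Clifford matrices $\gamma_1,\dots,\gamma_d$. Let $\gamma(y)=\sum y_a\gamma_a$ and $A=\sum\gamma_a\partial_a$. The fundamental solution $\cG$ of $A$ is a multiple of $\gamma(y)/|y|^d$. Let $\B$ be the unit ball of $\R^d$, and let $\langle y\rangle=1+|y|$.

Let $\cX=\cG*L^2(\B)$, with the norm $\|A\psi\|$. By Liouville's theorem, $\cX$ consists of the functions that tend to zero at infinity and satisfy $A\psi\in L^2(\B)$. Define the \emph{charge} of $\psi\in\cX$ to be $q(\psi)=-\int A\psi\in S$. Then
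\begin{equation}\label{expansion}
\psi(y)=-\cG(y)q(\psi)+O(|y|^{-d}\|A\psi\|)\qquad(|y|\geq2),
\end{equation}
and this expansion may be differentiated. In particular, $\langle A\psi,\psi'\rangle=\langle\psi,A\psi'\rangle$ on $\cX$. For $V\in C_c^\infty(\B,\operatorname{End}S)$, the operator $A+V:\cX\to L^2(\B)$ is Fredholm of index zero.

\begin{lemma}\label{simple}
There is a Hermitian $V_0\in C_c^\infty(\frac12\B,\operatorname{End}S)$ such that the kernel of $A+V_0$ in $\cX$ is a line $\C\phi$, and $q(\phi)=0$.
\end{lemma}

\begin{proof}
First let $V$ be scalar and radial, and write $y=r\omega$. Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ in the kernel of $A$. The spaces $\mathcal P_k$ and $\gamma(\omega)\mathcal P_k$, $k\geq0$, form an orthogonal decomposition of $L^2(S^{d-1},S)$ \cite[Chapter II]{DSS}. For $\psi=f(r)P(\omega)+g(r)\gamma(\omega)P(\omega)$ with $P\in\mathcal P_k$, the equation $(A+V)\psi=0$ reads
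\[
f'=\frac krf-Vg,\qquad g'=-\frac{k+d-1}rg+Vf .
\]
The polar angle $\theta_k$ of the regular solution $(f,g)$ satisfies
\[
\theta_k'=V-\frac{2k+d-1}r\sin\theta_k\cos\theta_k .
\]

Choose a smooth nondecreasing $\theta_1$ that equals $0$ for $r\leq1/4$ and $\pi/2$ for $r\geq1/3$. Define $V\geq0$ by the last equation with $k=1$. For $k=1$ the regular solution then has $f=0$ at large $r$, so it is $O(r^{-d})$ and has charge zero. For $k\geq2$, comparison gives $0\leq\theta_k(1/3)<\theta_1(1/3)=\pi/2$, so the regular solution grows. Therefore every element of the kernel of $A+V$ is a polynomial of degree at most one near the origin.

The matrix $\gamma_2\gamma_1$ anticommutes with $\gamma_1$, so it is not scalar. Choose $s_1\in S$ such that $s_1$ and $s_2=\gamma_2\gamma_1s_1$ are independent. Then $P=y_1s_1+y_2s_2$ lies in $\mathcal P_1$. Let $\phi$ be the zero mode that equals $P$ near the origin. Comparing coefficients in $P'\wedge P=0$ shows that a polynomial $P'$ of degree at most one that is pointwise parallel to $P$ is a constant multiple of $P$.

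Let $V'=\rho_0(|\phi|^2-\phi\otimes\phi^*)\geq0$, where $\rho_0$ is a bump function near the origin. Then $V'\phi=0$. We claim that $V_0=V+\delta V'$ works for small $\delta>0$. Otherwise there are unit vectors $\psi_\delta\in\cX$, orthogonal to $\phi$, in the kernels of $A+V+\delta V'$ for a sequence $\delta\to0$. A subsequence converges to some $\psi$ in the kernel of $A+V$. Pairing the equation for $\psi_\delta$ with $\psi$ gives $\langle V'\psi_\delta,\psi\rangle=0$. So $V'\psi=0$, and $\psi$ is parallel to $P$ near the origin. Thus $\psi\in\C\phi$, a contradiction.
\end{proof}

Normalize $\phi$ in $L^2(\R^d)$, and fix a real $\rho\in C_c^\infty(\B)$ with $\langle\phi,\rho\phi\rangle=1$.

\begin{proposition}\label{family}
There are $V_p\in C_c^\infty(\B,\operatorname{End}S)$ and $\phi_p^\pm\in\cX$, depending smoothly on $p=(p^+,p^-)$ near $0\in S\oplus S$ and equal to $V_0$ and $\phi$ at $p=0$, such that
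\[
(A+V_p)\phi_p^+=0=(A+V_p^*)\phi_p^-,\qquad q(\phi_p^\pm)=p^\pm,\qquad\langle\phi_p^\pm,\rho\phi\rangle=1 .
\]
\end{proposition}

\begin{proof}
For small $W\in C_c^\infty(\B,\operatorname{End}S)$, consider the equations
\[
(A+V_0+W)\psi=\lambda\rho\phi,\qquad\langle\psi,\rho\phi\rangle=1 .
\]
This linear problem has index zero and is injective at $W=0$. So it has a unique solution $(\psi_W,\lambda_W)\in\cX\oplus\C$, which is smooth in $W$. Pairing with $\psi_{W^*}$ gives $\lambda_{W^*}=\overline{\lambda_W}$. It suffices to show that the map
\[
W\mapsto\bigl(\lambda_W,\,q(\psi_W),\,q(\psi_{W^*})\bigr)
\]
has surjective derivative at $0$. We can then restrict it to a finite-dimensional space and solve for the value $(0,p^+,p^-)$ by the inverse function theorem.

For $s\in S$ we have $\langle V_0s,\phi\rangle=\langle s,q(\phi)\rangle=0$. Hence $A+V_0$ annihilates a function $\Phi_s\in s+\cX$, which we take orthogonal to $\rho\phi$. Differentiate the equation at $W=0$ and pair it with $\phi$ and $\Phi_s$. The derivative $(\dot\lambda,\dot q^+,\dot q^-)$ is found to be
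\[
\dot\lambda=\langle W\phi,\phi\rangle,\qquad\langle\dot q^+,s\rangle=\langle W\phi,\Phi_s\rangle,\qquad\langle s,\dot q^-\rangle=\langle W\Phi_s,\phi\rangle .
\]
If it is not surjective, there is $(c,s,s')\neq0$ such that $\psi_1=c\phi+\Phi_s$ and $\psi_2=\Phi_{s'}$ satisfy $\langle W\phi,\psi_1\rangle+\langle W\psi_2,\phi\rangle=0$ for all $W$. This means that
\[
\phi\otimes\psi_1^*+\psi_2\otimes\phi^*=0\quad\text{on }\B .
\]
On a small ball in $\{1/2<|y|<1\}$ where $\phi\neq0$, we get $\psi_1=\bar k\phi$ and $\psi_2=-k\phi$ for a function $k$. The equations for $\psi_1$ and $\psi_2$ give $\gamma(\nabla\bar k)\phi=\gamma(\nabla k)\phi=0$. Clifford multiplication by a nonzero real vector is invertible, so $k$ is constant. By analyticity, $\psi_1$ and $\psi_2$ are multiples of $\phi$ for $|y|>1/2$. Thus $s=s'=0$, then $k=0$, and then $c=0$. This is a contradiction.
\end{proof}

We record two estimates. If $g$ is supported in $|y|\leq r$, where $r\geq2$, then
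\begin{equation}\label{conv}
\bigl\||y|^{1-d}*g\bigr\|_{L^2(\B)}\leq C\sqrt{\log r}\,\|g\| .
\end{equation}
This follows from Young's inequality for the part of $g$ in $2\B$, and from the Cauchy--Schwarz inequality for the rest. If $w\in H^1$ is supported in $|y|\leq r$ and $\langle w,\rho\phi\rangle=0$, then
\begin{equation}\label{coercive}
\|w\|_{L^2(\B)}+\|\nabla w\|\leq C\sqrt{\log r}\,\|(A+V_0)w\| .
\end{equation}
Indeed, $w+\cG*(V_0w)=\cG*(A+V_0)w$. The left side defines a Fredholm operator on $L^2(\B)$ with kernel spanned by $\phi$. So (\ref{conv}) bounds the first term of (\ref{coercive}). The second term equals $\|Aw\|$, and its bound follows.

\section{Local Calculations}\label{local}

\begin{proposition}\label{step4}
Let $\T$ be a cabled operator with at least one cable and with masses at least $\Lambda$. There are cabled operators $\T_\eta$, with one cable fewer and with masses at least $\Lambda$, such that $\dd_\Lambda(\T_\eta,\T)\to0$ as $\eta\to0$.
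\end{proposition}

Let $(N,\mu,b^\pm)$ be the cable to be removed, with data $(\cF,Q,B)$. Let $(\cF_1,Q_1,B_1)$ be the data of the other cables. In this section constants may depend on $\T$, but not on $\eta$.

\subsection{The potential}

Put
\[
\ell=\eta^{(d-1)/2},\qquad\eps=\eta\ell,\qquad L=\log(1/\eta).
\]
Then $\ell\leq\sqrt\eta$ and $\eta^{d/2}=\sqrt\eta\,\ell$. We will place waveguides of radius $\eps$ at spacing $\ell$.

Complete the unit tangent field $e_0$ of the circles to an orthonormal frame $e_0,\dots,e_d$ on $N$. Identify $E^+$ with $E^-$ by Clifford multiplication $c(e_0)$. Trivialize $E^+|_N=N\times S$ unitarily so that the matrices $\gamma_a=c(e_0)^{-1}c(e_a)$ are constant. This is possible because the unitary automorphism group of a complex Clifford module is connected.

After rescaling $z$ and $b^\pm$ by constants, we may assume that the circles over $z$ and $z'$ have distance at least $3|z-z'|$. The \emph{wires} are the circles over the points of $\ell\mathbb Z^d\cap\mathbb D$ at distance at least $d\ell$ from $\partial\mathbb D$. Around each wire use the coordinates $(t,y)\mapsto\exp(\sum y_ae_a)$. The \emph{tubes} $|y|<\ell$ are disjoint and lie in $N$. We absorb the square root of the volume density into the sections, so that the measure on a tube is $dt\,dy$. Uniformly over the wires,
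\begin{equation}\label{fermi}
D^\pm=\pm\Sigma^\pm\partial_t+A+\mathcal R^\pm,\qquad\mathcal R^\pm=\sum_aO(|y|)\partial_a+O(1),
\end{equation}
where $\Sigma^\pm-1$ and $\partial_t\Sigma^\pm$ are $O(|y|)$. We write $(\cdot,\cdot)$ and $\|\cdot\|_y$ for the inner product and norm on a cross-section of a tube.

Let $p^\pm(t)=\sqrt\eta\,b^\mp(t)$ along each wire, and let $\rho_\eps=\rho(y/\eps)$. Define a potential $\cV$, supported where $|y|<\eps$, by
\[
\cV^+=\eps^{-1}V_{p(t)}(y/\eps)+m(t)\rho_\eps .
\]
The uniformly bounded smooth function $m$ is chosen below. Let $\chi\in C_c^\infty(\B)$ equal $1$ on $\frac12\B$, and let $\chi_\ell=\chi(y/\ell)$. Put
\[
\psi^\pm=\eps^{-d/2}\chi_\ell\,\phi^\pm_{p(t)}(y/\eps),\qquad\psi_0=\eps^{-d/2}\chi_\ell\,\phi(y/\eps).
\]
For a function $a(t)$, Proposition \ref{family} gives
\begin{equation}\label{action}
(D+\cV)(a\psi^\pm)=\pm a'\Sigma^\pm\psi^\pm+a(\omega^\pm+\vartheta^\pm).
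\end{equation}
Here, with $m^+=m$ and $m^-=\bar m$,
\[
\omega^\pm=\eps^{-d/2}\gamma(\nabla\chi_\ell)\phi_{p(t)}^\pm(y/\eps),\qquad\vartheta^\pm=(\pm\Sigma^\pm\partial_t+\mathcal R^\pm+m^\pm\rho_\eps)\psi^\pm .
\]

The term $\omega^\pm$ will reproduce the coupling $B$. It is supported in $\ell/2\leq|y|\leq\ell$. By (\ref{expansion}) and the choice of $\ell$,
\begin{equation}\label{omega}
\omega^\pm=\ell^{-d/2}\bigl(\Omega(y/\ell)b^\mp(t)+O(\sqrt\eta)\bigr),\qquad\Omega=-\gamma(\nabla\chi)\cG .
\end{equation}
We have $\int\Omega=1$, because $A(\chi\cG)$ has integral zero.

The other terms are concentrated near the wires. By (\ref{expansion}) and the smoothness in $p$, the functions $|\psi^\pm|$ and $|\vartheta^\pm|$ are bounded by
\[
C\eps^{-d/2}\bigl(\langle y/\eps\rangle^{-d}+\sqrt\eta\,\langle y/\eps\rangle^{1-d}\bigr),
\]
while $|\psi^\pm-\psi_0|$ and $|\partial_t\psi^\pm|$ are bounded by the second summand alone. Thus $\|\vartheta^\pm\|_y\leq C$, $\|\psi_0\|_y\to1$, and
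\begin{gather}
\|\psi^\pm-\psi_0\|_y+\|\Sigma^\pm\psi^\pm-\psi_0\|_y+\|\partial_t\psi^\pm\|_y\leq C\sqrt{\eta L},\label{close}\\
\|\psi^\pm\|_{L^2(|y|>L\eps)}+\|\vartheta^\pm\|_{L^2(|y|>L\eps)}\to0,\label{conc}
\end{gather}
uniformly over all cross-sections. Let $\Theta$ be the union of the sets $|y|\leq L\eps$. Its volume tends to zero.

We choose $m$ so that $(\psi^+,\vartheta^-)=\mu$. This is a linear equation for $m(t)$, with coefficient $(\psi^+,\rho_\eps\psi^-)=1+o(1)$ and with the other terms bounded. The symmetry of $D+\cV$ and (\ref{action}) give
\[
(\omega^++\vartheta^+,\psi^-)=(\psi^+,\Sigma^-\psi^-)'+(\psi^+,\omega^-+\vartheta^-).
\]
By (\ref{close}) and (\ref{conc}), we therefore have, for both signs,
\begin{equation}\label{mass}
(\psi^\pm,\omega^\mp+\vartheta^\mp)=\mu+o(1).
\end{equation}

Choose smooth functions $\zeta:M\to[0,1]$ that vanish on $\Theta$ and tend to $1$ in measure. Define
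\[
\T_\eta=\begin{pmatrix}D+\cV+\zeta Z&\zeta B_1^*\\B_1\zeta&Q_1\end{pmatrix}\quad\text{on }L^2(E)\oplus\cF_1 .
\]

Let $\cW$ be the space of $L^2$ functions on the union of the wires, and let $I^\pm a=a\psi^\pm$ for $a\in\cW$. Let $\iota:\cF^\pm\to\cW$ be $\ell^{d/2}$ times the operator that averages over the lattice cubes in $z$. It is uniformly bounded, and for continuous $\theta$ we have $\iota\theta=\ell^{d/2}\theta|_{\text{wires}}+o(1)$ in $\cW$. By (\ref{close}) and (\ref{conc}), the maps
\[
J_\eta:L^2(E)\oplus\cF\oplus\cF_1\to L^2(E)\oplus\cF_1,\qquad J_\eta(u,a,\xi)=(u+I\iota a,\xi),
\]
form a $0$-identification. Finally, by (\ref{omega}), the maps $u\mapsto(u,\omega^\mp)$ from $L^2(E^\pm)$ to $\cW$ are uniformly bounded, and for each fixed $u$,
\begin{equation}\label{coupling}
\|(u,\omega^\mp)-\iota Bu\|_{\cW}\to0 .
\end{equation}
It suffices to check this for continuous $u$, where it follows from $\int\Omega=1$.

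\subsection{A compactness estimate}

\begin{lemma}\label{compact}
Let $u=u_\eta\in H^1(E^+)$, and suppose that $u$ and $g=(D+\cV)u$ are bounded in $L^2$. Put $a=(u,\rho_\eps\psi_0)$ and $w=u-I^+a$. Then $a$ is bounded in $\cW$, the sections $w$ are precompact in $L^2$ as $\eta\to0$, and
\begin{equation}\label{bulk}
Dw+a(\omega^++\vartheta^+)-g\to0\quad\text{in }H^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $a$ is clear. On the union of the tubes, put
\[
w_1=\chi_\ell u-a\psi^+,\qquad u_1=w_1+a\psi_0,\qquad A_\eps=A+\eps^{-1}V_0(y/\eps),
\]
and
\[
\mathcal N=\|a'\|+\eps^{-1}\|w_1\|_{L^2(|y|<\eps)}+\|\nabla w_1\| .
\]
The normalization in Proposition \ref{family} gives $(w_1,\rho_\eps\psi_0)=0$ and $(u_1,\rho_\eps\psi_0)=a$. The second identity bounds $\|a'\|$ and $\|\partial_tw_1\|$ by $C\|\partial_tu_1\|$. The first allows us to apply (\ref{coercive}) to $w_1$, after rescaling, with $r=1/\eta$. Also $\|A_\eps\psi_0\|_y\leq C\sqrt\eta$, and
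\[
\|(\partial_t+A_\eps)u_1\|^2=\|\partial_tu_1\|^2+\|A_\eps u_1\|^2 ,
\]
because $A_\eps$ is symmetric and independent of $t$. Together these facts give
\[
\mathcal N\leq C\sqrt L\,\bigl(\|(\partial_t+A_\eps)u_1\|+\|a\|\bigr).
\]

By (\ref{action}), the difference $(\partial_t+A_\eps)u_1-(D+\cV)(\chi_\ell u)$ equals
\[
(\partial_t+A_\eps-D-\cV)w_1+a'(\psi_0-\Sigma^+\psi^+)+a(A_\eps\psi_0-\omega^+-\vartheta^+).
\]
We have $\cV^+-\eps^{-1}V_0(y/\eps)=O(\sqrt\eta/\eps)$. By (\ref{fermi}), (\ref{close}), and the Poincar\'e inequality $\|w_1\|\leq C\ell\|\nabla w_1\|$, the difference has norm at most $C\sqrt{\eta L}\,\mathcal N+C$. Since $\|(D+\cV)(\chi_\ell u)\|\leq C/\ell$ and $L\sqrt\eta\to0$, we obtain
\begin{equation}\label{N}
\mathcal N\leq C\sqrt L/\ell .
\end{equation}

Next let $\varphi\in H^1(M,E)$. On each cross-section,
\[
|\varphi|\leq C\ell^{-d/2}\|\varphi\|_y+C|y|^{1-d}*|\nabla_y\varphi| ,
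\]
where the convolution is over the cross-section. Rescaling (\ref{conv}) gives
\[
\|\varphi\|_{L^2(\Theta)}\leq C\bigl((L\eta)^{d/2}+L^{3/2}\eps\bigr)\|\varphi\|_{H^1}\leq CL^d\sqrt\eta\,\ell\,\|\varphi\|_{H^1}.
\]
Hence sections supported in $\Theta$ with $L^2$ norm $O(\sqrt L/\ell)$ tend to zero in $H^{-1}$.

By (\ref{action}), the left side of (\ref{bulk}) is $-\cV w-a'\Sigma^+\psi^+$. Since $w=w_1$ where $|y|<\eps$, the last remark and (\ref{N}) dispose of $\cV w$ and of the part of $a'\Sigma^+\psi^+$ in $\Theta$. Outside $\Theta$ we write
\[
a'\Sigma^+\psi^+=\partial_t(a\Sigma^+\psi^+)-a\,\partial_t(\Sigma^+\psi^+),
\]
which tends to zero in $H^{-1}$ by (\ref{close}) and (\ref{conc}). This proves (\ref{bulk}). In particular, $Dw$ is precompact in $H^{-1}$. Since $w$ is bounded in $L^2$ and $D$ is elliptic, $w$ is precompact in $L^2$.
\end{proof}

\subsection{Passage to the limit}

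\begin{proof}[Proof of Proposition \ref{step4}]
We verify (a) and (b) of Lemma \ref{weak} for even vectors. The odd case, including Lemma \ref{compact}, is the same with the signs exchanged.

Suppose that $(u,\xi)\wto(u_\infty,a_\infty,\xi_\infty)$ and that $(\tilde g,g_1)=\T_\eta(u,\xi)$ is bounded. Thus
\[
\tilde g=g+\zeta(Zu+B_1^*\xi),\qquad g_1=B_1\zeta u+Q_1\xi,\qquad g=(D+\cV)u .
\]
Write $u=I^+a+w$ as in Lemma \ref{compact}. By precompactness, $\|w\|_{L^2(\Theta)}\to0$. So (\ref{conc}) gives $(I^+)^*u=a+o(1)$, and it shows that $I^+a$ and $a\vartheta^+$ tend to zero weakly. Therefore $\iota^*a\to a_\infty$ weakly, while $w$ and $\zeta u$ converge strongly to $u_\infty$.

By (\ref{coupling}), $a\omega^+\to B^*a_\infty$ weakly. Now (\ref{bulk}) shows that $u_\infty\in H^1$ and that
\begin{equation}\label{first}
\tilde g\to(D+Z)u_\infty+B^*a_\infty+B_1^*\xi_\infty\quad\text{weakly}.
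\end{equation}
Since $Q_1$ is closed, we also have $\xi_\infty\in\operatorname{dom}Q_1$ and
\begin{equation}\label{third}
g_1\to B_1u_\infty+Q_1\xi_\infty\quad\text{weakly}.
\end{equation}

To find the equation along the wires, pair $g$ with $\theta(t)\psi^-$ and use (\ref{action}). With $\tilde a=(u,\Sigma^-\psi^-)=a+o(1)$, this gives the exact identity
\[
\tilde a'+(u,\omega^-+\vartheta^-)=(I^-)^*g .
\]
Insert $u=a\psi^++w$, and use (\ref{conc}), (\ref{mass}), and (\ref{coupling}). Since $\tilde g-g$ is bounded and vanishes on $\Theta$, we obtain
\begin{equation}\label{wire}
\tilde a'+\mu\tilde a+\iota Bu_\infty=(I^-)^*\tilde g+o(1)\quad\text{in }\cW .
\end{equation}
Pair this with $\ell^{d/2}\theta|_{\text{wires}}$, where $\theta$ is smooth on $N$. Such $\theta$ form a core for $Q^-$. So $a_\infty\in\operatorname{dom}Q^+$, and $\iota^*(I^-)^*\tilde g\to Q^+a_\infty+Bu_\infty$ weakly. Together with (\ref{first}) and (\ref{third}), this proves (a).

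If the limit is zero, then $w\to0$ and $\zeta u\to0$, so $\|u\|=\|\tilde a\|+o(1)$. Equation (\ref{wire}) gives $\mu\|\tilde a\|\leq\|\tilde g\|+o(1)$. Moreover, $\Lambda\|\xi\|\leq\|Q_1\xi\|=\|g_1\|+o(1)$. This proves (b).
\end{proof}

\begin{theorem}\label{main}
For each $n\geq3$ there is a constant $v_n>0$ with the following property. Let $D$ be the Dirac operator of a nonzero graded, self-adjoint Clifford module over a closed, connected Riemannian manifold $M$ of dimension $n$.
\begin{enumerate}
\item Every Witten limit $T$ of $D$ is a cycle of speed at most $1$, and $[T]=[D]$ in $K_0(M)$.
\item Every cycle $T$ of speed at most $v_n$ with $[T]=[D]$ is a Witten limit of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is in Proposition \ref{necessary}. For (2), choose $v\in(0,1/2]$, depending only on $n$, so that the load in Proposition \ref{step2} is at most $\eps_n$. Put $v_n=v/(1+\nu)$.

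Apply Proposition \ref{step1} to the cycle $(1+\nu)T$. Then $(1+\nu)^{-1}T_h\to T$ as $h\to0$. By Propositions \ref{step2} and \ref{step3}, there is a cabled operator $\T$ within $C_nh$ of $(1+\nu)^{-1}T_h$, with masses at least $\Lambda=1/(21h)$. Remove its cables one at a time by Proposition \ref{step4}. This gives a potential $Z$ with $\dd_\Lambda(D+Z,\T)<h$. By (\ref{window}),
\[
\dd\bigl(D+Z,(1+\nu)^{-1}T_h\bigr)\leq C_nh .
\]
Let $h\to0$.
\end{proof}

\section{Applications and examples}\label{applications}

\subsection{Localization}

\begin{corollary}\label{localization}
The operator $D$ localizes on a subcomplex $Y$ if and only if $[D]$ lies in the image of $K_0(Y)\to K_0(M)$. It localizes on an arbitrary closed set if and only if this holds for every subcomplex containing that set.
\end{corollary}

\begin{proof}
The condition is necessary by Proposition \ref{necessary}. By \cite{BHS}, every class in $K_0(Y)$ is the image of the class of a twisted Dirac operator under a map $X\to Y$, where $X$ is a closed spin$^c$ manifold with even-dimensional components. By simplicial approximation we may take the map to be Lipschitz. Enlarge the metric of $X$ until the Lipschitz constant is at most $v_n$. We obtain a cycle of speed at most $v_n$, on which the functions vanishing on $Y$ act by zero. If its class is $[D]$, it is a Witten limit by Theorem \ref{main}, so $D$ localizes on $Y$. For a general closed set, take subcomplexes that shrink to it and use a diagonal sequence.
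\end{proof}

\begin{example}\label{spinc}
Let $M$ be even-dimensional and spin$^c$. Then $D$ is the spin$^c$ Dirac operator twisted by a graded bundle $W^+\oplus W^-$. By Poincar\'e duality, $D$ localizes on a subcomplex $Y$ exactly when $W^+$ and $W^-$ are \emph{stably} isomorphic over $M\setminus Y$. The classical construction needs an actual isomorphism, and Section \ref{sphere} shows the difference. In the other direction, the signature and Dolbeault operators have $W^-=0$. So no perturbations of any kind localize them on a proper closed subset.
\end{example}

\begin{corollary}\label{indices}
Suppose that $[D]$ is a multiple of the class of a point. Let $y_1,\dots,y_k\in M$, and let $T_1,\dots,T_k$ be any odd self-adjoint operators with compact resolvent such that
\[
\sum_i\operatorname{ind}T_i^+=\operatorname{ind}D^+ .
\]
Then $\bigoplus T_i$, with $f$ acting on the $i$-th summand by $f(y_i)$, is a Witten limit of $D$.
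\end{corollary}

\begin{proof}
This cycle has speed zero and class $[D]$.
\end{proof}

The hypothesis holds for the de Rham operator, since Witten's deformation localizes it on a finite set. Thus its perturbations can have any local indices with sum $\chi(M)$, and any discrete symmetric limiting spectra compatible with those indices.

\begin{corollary}
Two Dirac operators on $M$ have a common Witten limit if and only if they have the same class in $K_0(M)$.
\end{corollary}

\begin{proof}
If $[D]=[D']$, then $v_nD'$ is a Witten limit of both. The converse is Theorem \ref{main}(1).
\end{proof}

\subsection{The Vafa--Witten inequality}

For a cycle $T$, let $\lambda_1(T)\leq\lambda_2(T)\leq\cdots$ be the eigenvalues of $|T|$, with $\lambda_k(T)=\infty$ if $k>\dim H$. The best upper bound for $\lambda_k$ that is independent of the potential is
\[
\Lambda_k(D)=\sup_Z\lambda_k(D+Z).
\]
Let $\Lambda_k[D]$ be the supremum of $\lambda_k(T)$ over all cycles of speed at most $1$ with class $[D]$. This number depends only on the class and on the metric space $M$.

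\begin{corollary}\label{VW}
For every $k\geq1$,
\[
v_n\,\Lambda_k[D]\leq\Lambda_k(D)\leq\Lambda_k[D].
\]
These numbers are infinite if and only if $[D]=m[\mathrm{pt}]$ with $|m|<k$. In particular, the spectral gaps of the operators $D+Z$ at zero are bounded if and only if $[D]\neq0$.
\end{corollary}

\begin{proof}
The right inequality is clear. If $T$ has speed at most $1$ and class $[D]$, then $v_nT$ is a Witten limit of $D$. Since $\lambda_k$ is continuous with respect to $\dd$, this gives the left inequality. If $[D]=m[\mathrm{pt}]$, then $[D]$ is represented on a space of dimension $|m|$, so $\Lambda_k[D]=\infty$ for $k>|m|$.

Conversely, let $T_j=D+Z_j$ and $\lambda_k(T_j)\to\infty$. After passing to a subsequence and decreasing $k$, we may assume that the first $k-1$ eigenvalues are bounded. Let $P_j$ be the projection onto their eigenspaces. Choose a Schwartz function $\varphi$ with $\varphi(0)=1$ and compactly supported Fourier transform. Then
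\[
\bigl\|P_j-\varphi\bigl(\lambda_k(T_j)^{-1/2}T_j\bigr)\bigr\|\to0 ,
\]
so $\|[P_j,f]\|\to0$ by (\ref{comm}). Along a subsequence, the compressions $P_jfP_j$ converge to a representation of $C(M)$ on $\C^{k-1}$. It is supported on a finite set, and $D$ localizes on that set. By Proposition \ref{necessary}, $[D]=m[\mathrm{pt}]$. Finally, $|m|\leq\dim\ker T_j<k$.
\end{proof}

\section{Appendix: Example when full speed is impossible}

We show that Theorem \ref{main}(2) fails for $v_n=1$, even when $T$ is a Dirac operator on $M$. The argument is a form of Allard's strong constancy lemma \cite{Al}.

Let $M=\R^n/2\pi\mathbb Z^n$, and let $D=\sum c_a\partial_a$ act on a trivial Clifford module with fiber $E_0$. Let $E_0'$ be the sum of three copies of $E_0$, one of them with the grading reversed, and let $D'=\sum c_a'\partial_a$ be its Dirac operator. Then $[D']=[D]$. Suppose that $D_j=D+Z_j$ converges to $D'$ as in (\ref{allphi}).

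For a trigonometric polynomial $u$ with values in $E_0'$, put $u_j=\varphi(D_j)u$, where $\varphi\in C_c(\R)$ equals $1$ on a large interval. Then $fu_j\to fu$ and $fD_ju_j\to fD'u$ in $\cH$. Let $w$ be another such polynomial and let $f=e^{ix_a}$. Since $fw_j-(fw)_j\to0$,
\[
i\langle c_au_j,w_j\rangle=\langle[D_j,f]u_j,(fw)_j\rangle+o(1)\to\langle[D',f]u,fw\rangle=i\langle c_a'u,w\rangle .
\]
Taking $w=c_a'u$ and using that $c_a$ and $c_a'$ are unitary, we get $c_au_j\to c_a'u$.

Apply this to the constant sections, and define $\Psi_j(x):E_0'\to E_0$ by $\Psi_j(x)u=u_j(x)$. Both $D_j\Psi_j$ and $c_a\Psi_j-\Psi_jc_a'$ tend to zero in $L^2$. Since $Z_j$ is self-adjoint,
\[
\sum_a\partial_a(\Psi_j^*c_a\Psi_j)=\Psi_j^*D_j\Psi_j-(D_j\Psi_j)^*\Psi_j\to0\quad\text{in }L^1 .
\]
Thus $G_j=\Psi_j^*\Psi_j$ satisfies an elliptic system
\[
\sum_a(\partial_aG_j)c_a'=\sum_a\partial_aX_{a,j}+Y_j,\qquad X_{a,j},\,Y_j\to0\quad\text{in }L^1 .
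\]
The mean of $G_j$ tends to the identity. By the weak type $(1,1)$ estimate for singular integrals, $G_j$ tends to the identity in measure. This is impossible, because $G_j(x)$ has rank at most $\dim E_0<\dim E_0'$.

The set of Witten limits of $D$ is closed. Hence $vD'$ is not a Witten limit for any $v$ close to $1$, although it is one for $0<v\leq v_n$.

\end{document}
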